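\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Fact}[equation]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\add}{add}
\newcommand{\Null}{\mathcal N}
\newcommand{\Mgr}{\mathcal M}
\newcommand{\rh}{\mathfrak r_{1/2}}
\newcommand{\sh}{\mathfrak s_{1/2}}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\on}{\mathord\restriction}

\begin{document}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\title{Bisecting reals without random reals}
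\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the consistency of $\cov(\mathcal N)<\mathfrak r_{1/2}$, even together with
$\mathfrak d=\non(\mathcal N)=\aleph_1$. This answers a question of Brendle, Halbeisen,
Klausner, Lischka and Shelah.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{History}

A set $S\subseteq\omega$ \emph{bisects} an infinite set $X\subseteq\omega$ if
\[
 \lim_{n\to\infty}\frac{|S\cap X\cap n|}{|X\cap n|}=\frac12 .
\]
By the strong law of large numbers, a given $X$ is bisected by almost every $S$. So a random
real bisects all infinite sets of the ground model. One may ask whether, conversely, a
sufficient supply of bisecting reals must yield random reals.

The precise form of this question is due to Brendle, Halbeisen, Klausner, Lischka and
Shelah~\cite{BHKLS}, who introduced the following two cardinals:
\begin{itemize}
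\item $\rh$ is the least size of a family of infinite sets such that no single set bisects all
of its members.
\item $\sh$ is the least size of a family that contains a bisecting set for every infinite $X$.
\end{itemize}
Let $\Null$ and $\Mgr$ be the null and the meager ideal. The law of large numbers, and the fact
that a given $S$ bisects only a meager set of $X$'s, give
\begin{equation}\label{eq:bounds}
 \cov(\Null)\le\rh\le\non(\Mgr)\qquad\text{and}\qquad\cov(\Mgr)\le\sh\le\non(\Null).
\end{equation}
In \cite[Question C]{BHKLS} it is asked:
\begin{quote}
Is $\cov(\Null)<\rh$ consistent?
\end{quote}
Farkas, Klausner and Lischka~\cite{FKL} later proved that $\rh<\add(\Mgr)$ is consistent, so
Cohen reals and dominating reals do not suffice to increase $\rh$. The question was recorded as
still open by Keith and Leonetti~\cite{KL} in 2026. In this paper we answer it positively.

\subsection*{The problem}

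We need a forcing that meets two demands:
\begin{itemize}
\item Its generic real obeys the law of large numbers along every old set. The natural way to
achieve this is to choose the real according to a measure.
\item No real of the extension is random over the ground model, and this remains so under
iteration. For this we have to be able to push any name for a real into an old null set, which
is just what a measure algebra does not allow.
\end{itemize}

Goldstern, Kellner, Shelah and Wohofsky~\cite{GKSW} resolved a conflict of this type in their
model of the Borel Conjecture together with its dual. They use \emph{Janus forcing}, which has
two faces. Any countable piece of it, along with countably many dense sets, can be placed inside
a measure algebra, by putting weights on successive finite antichains. And any countable piece
acts like Cohen forcing on a certain null set, thanks to a counting argument going back to
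Carlson~\cite{Carlson} (in the form of~\cite{BS}). A largeness requirement called
\emph{fatness} survives both uses, so either face can be shown whenever it is needed.

Our forcing for Theorem~A has two similar faces, and borrows the idea of changing the measure while
preserving fatness, with a different notion of fatness. A condition is a compact set carrying a
measure whose Fourier coefficients are square summable in each degree. Such a measure obeys the
law of large numbers. But it can also be exchanged for a quite different measure that has almost
the same coefficients in low degrees and sends a given name into a small set. In our situation
the two faces can be alternated along a single fusion sequence, so the preparatory forcing
of~\cite{GKSW} is not required. We obtain:

\begin{ThmA}
It is consistent with ZFC that $\cov(\Null)=\non(\Null)=\mathfrak d=\aleph_1$ and
$\rh=\mathfrak c=\aleph_2$.
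\end{ThmA}

In this model all entries of Cicho\'n's diagram are $\aleph_1$, apart from $\non(\Mgr)$ and the
two entries above it. So the upper bound for $\rh$ in~\eqref{eq:bounds} cannot be replaced by any
other entry of the diagram that is not above $\non(\Mgr)$, nor by a maximum of such entries.
A ccc version of the forcing gives arbitrarily large values, and separates the dual pair as well:

\begin{ThmB}
Let $\kappa$ be regular and uncountable, and let $\lambda=\lambda^{\aleph_0}\ge\kappa$. Then some
ccc forcing forces $\cov(\Null)=\aleph_1$, $\rh=\sh=\kappa$ and $\non(\Null)=\mathfrak c=\lambda$.
\end{ThmB}

\subsection*{Prerequisites}

We assume familiarity with proper forcing and with countable and finite support iterations, as
in~\cite{BJ,Tools}. Beyond that, we quote:
\begin{itemize}
\item Bonami's inequality (Fact~\ref{fact:bonami});
\item the preservation of $\omega^\omega$-bounding and of random reals in countable support
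iterations (Fact~\ref{fact:iter});
\item a folklore lemma on random reals over countable models (Fact~\ref{fact:model}).
\end{itemize}

Several ingredients are adapted from elsewhere. Forcing with the sets that are positive for some
measure in a given class is studied by Zapletal~\cite{Za}. The convexity argument in
Lemma~\ref{lem:approx} is similar to the one Kechris and Louveau~\cite{KeLo} use for Rajchman
measures. The use of Bonami's inequality to bound the low degree weight of a small set goes back
to Kahn, Kalai and Linial~\cite{KKL}. The preservation scheme in Section~\ref{sec:ccc} is that of
Judah and Shelah~\cite{JS} and Brendle~\cite{Br}.

\subsection*{Notation and some basic facts on polynomials}

We write $q\le p$ if $q$ is the stronger condition. The letter $N$ always denotes a countable
elementary submodel of a large $H(\chi)$ that contains the forcing under discussion.

Our space of reals is $\Omega=\{-1,1\}^\omega$, and $x\in\Omega$ is identified with the set
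$\{i:x(i)=1\}$. The uniform measure on $\Omega$ is $\Leb$. For a finite sequence $s$ of signs,
$[s]$ is the corresponding clopen set and $\Leb_s$ is the normalized restriction of $\Leb$ to
$[s]$. All measures are Borel measures. A probability measure $\mu$ is \emph{carried} by $A$ if
$\mu(A)=1$. We write $\mu\on A$ for the measure $B\mapsto\mu(A\cap B)$.

For finite $T\subseteq\omega$ let $\chi_T(x)=\prod_{i\in T}x(i)$. A \emph{polynomial} of degree
$\le d$ is a finite real linear combination of functions $\chi_T$ with $|T|\le d$. Every locally
constant function is a polynomial. We write $|p|_2$ for the norm of $p$ in $L^2(\Leb)$, which is
the Euclidean norm of its coefficient vector.

Bonami's inequality (\cite{Bo}, see \cite[Theorem 9.21]{OD}) says that for $q\ge2$, the
$L^q(\Leb)$-norm of a polynomial $p$ of degree $\le d$ is at most $(q-1)^{d/2}|p|_2$. We only use
the case $q=8$:

\begin{Fact}\label{fact:bonami}
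If $p$ has degree $\le d$, then $|p^4|_2\le7^{2d}\,|p|_2^4$.
\end{Fact}

For an infinite set $X=\{i_0<i_1<\cdots\}$ and $m\ge1$ put $a_{X,m}(x)=\frac1m\sum_{j<m}x(i_j)$.
Then $x$ bisects $X$ iff $a_{X,m}(x)\to0$. In particular:
\begin{equation}\label{eq:bisect}
 \text{If }\sum_m a_{X,m}(x)^4<\infty,\text{ then $x$ bisects $X$.}
\end{equation}
Since $|a_{X,m}|_2=m^{-1/2}$, Fact~\ref{fact:bonami} gives
\begin{equation}\label{eq:summable}
 |a_{X,m}^4|_2\le49\,m^{-2}.
\end{equation}

\subsection*{Annotated contents}
\begin{description}
\item[Section~\ref{sec:fat}] We define fat measures.
\item[Section~\ref{sec:tests}] We show that a random small set catches a name while changing a
fat measure only slightly. We then introduce ``tests'', which make this property iterable.
\item[Section~\ref{sec:janus}] We define the forcing $\bJ$ and examine its two faces.
\item[Section~\ref{sec:proof}] We iterate $\bJ$ and prove Theorem~A.
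\item[Section~\ref{sec:ccc}] We give the ccc version and prove Theorem~B.
\item[Section~\ref{sec:variants}] We comment on some variants.
\end{description}

\section{Fat measures}\label{sec:fat}

Later sections rely on two properties of fat measures:
\begin{enumerate}
\item The part of a fat measure that lives on a small set is small in low degrees.
(Lemma~\ref{lem:small}.)
\item Fatness passes to limits of sequences that converge quickly in each degree.
(Lemma~\ref{lem:limit}.)
\end{enumerate}

\subsection{Definition of fatness}

\begin{Def}
For a finite signed measure $\mu$ and $d\in\omega$ let
\[
 \hat\mu(T)=\int\chi_T\,d\mu\qquad\text{and}\qquad
 \|\mu\|_d=\Bigl(\sum_{|T|\le d}\hat\mu(T)^2\Bigr)^{1/2}\in[0,\infty].
\]
We call $\mu$ \emph{fat} if it is a probability measure and $\|\mu\|_d<\infty$ for all $d$.
\end{Def}

Thus $\|\mu\|_d$ is the supremum of $|\int p\,d\mu|$ over the polynomials $p$ of degree $\le d$
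with $|p|_2\le1$, and it increases with $d$. The measure $\Leb$ is fat, and so is any finite
convex combination of fat measures.

\begin{Lem}\label{lem:small}
Let $\mu$ be fat, $d\in\omega$ and $c=(7^{2d}\|\mu\|_{4d})^{1/4}$. Then:
\begin{enumerate}
\item $\int|p|\,d\mu\le c\,|p|_2$ for all polynomials $p$ of degree $\le d$.
\item $\|\mu\on A\|_d\le c\,\mu(A)^{3/4}$ for all Borel sets $A$.
\item Every probability measure with bounded density with respect to $\mu$ is fat.
\end{enumerate}
\end{Lem}

\begin{proof}
If $p$ has degree $\le d$, then $p^4$ has degree $\le4d$. So
$\int p^4\,d\mu\le\|\mu\|_{4d}\,|p^4|_2\le c^4|p|_2^4$ by Fact~\ref{fact:bonami}. H\"older's
inequality now gives $\int_A|p|\,d\mu\le c\,|p|_2\,\mu(A)^{3/4}$. This implies (1) and (2).
Finally, (3) follows from (1), applied to every $d$.
\end{proof}

\subsection{Limits of fat measures}

\begin{Lem}\label{lem:limit}
Let $K_0\supseteq K_1\supseteq\cdots$ be compact sets and let $\mu_n$ be a fat measure carried by
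$K_n$. If $\|\mu_{n+1}-\mu_n\|_n\le2^{-n}$ for all $n$, then the $\mu_n$ converge weakly to a fat
measure carried by $\bigcap_nK_n$.
\end{Lem}

\begin{proof}
For each $T$ the sequence $\hat\mu_n(T)$ converges. Hence $\mu_n(A)$ converges for every clopen
set $A$, and the limits define a probability measure $\mu$. We have
$\|\mu\|_d\le\|\mu_d\|_d+\sum_{n\ge d}2^{-n}<\infty$. Every clopen superset of $K_n$ has
$\mu$-measure $1$, so $\mu(K_n)=1$.
\end{proof}

\section{Tests}\label{sec:tests}

This section is finite combinatorics and contains no forcing. It provides:
\begin{enumerate}
\item A notion of ``large'' family of subsets of a finite set, which is reproduced when the
family is allowed to depend on a point chosen according to a fat measure.
(Lemma~\ref{lem:catch}.)
\item ``Codes'' for null sets and ``tests'' for codes. Comeager many codes pass any given test,
and membership of a real in the coded null set is expressed by a test. (Lemma~\ref{lem:codes}.)
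\end{enumerate}

\subsection{The catching lemma}

Let $\Sigma$ be finite and $0<\theta<1$. A \emph{$\theta$-random} subset of $\Sigma$ contains each
point with probability $\theta$, independently.

\begin{Def}
A family $\cT$ of subsets of $\Sigma$ is \emph{$(\theta,\gamma,\ell)$-large} if it is closed under
supersets and there is $F\subseteq\Sigma$ with $|F|\le\ell$ such that, for $\theta$-random $R$,
\[
 \Pr(F\cup R\in\cT)\ge1-\gamma .
\]
We call $F$ a \emph{kernel} of $\cT$.
\end{Def}

Largeness persists when any of the three parameters is increased. The basic example is the family
of all sets that contain a given point; it is large with $\ell=1$.

The next lemma has the role that Carlson's counting argument has in~\cite{GKSW}. The essential
point is that the new parameters do not depend on the size of $\Sigma$.

\begin{Lem}\label{lem:catch}
For all $d\in\omega$, $b\ge1$ and $\delta>0$ there is $\gamma_0\in(0,1)$ such that the following
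holds. Assume that
\begin{itemize}
\item $\mu$ is fat and $\|\mu\|_{4d}\le b$,
\item $\Sigma$ is finite, $0<\theta<\frac12$, $0<\gamma<\gamma_0$ and $\ell>0$,
\item $x\mapsto\cT^x$ is a Borel function, defined $\mu$-almost everywhere, whose values are
$(\theta,\gamma,\ell)$-large families of subsets of $\Sigma$.
\end{itemize}
Let $\cT'$ consist of those $J\subseteq\Sigma$ for which there is a probability measure $\nu$, with
bounded density with respect to $\mu$, such that
\[
 \|\nu-\mu\|_d<\delta\qquad\text{and}\qquad\nu\{x:J\in\cT^x\}=1 .
\]
Then $\cT'$ is $\bigl(2\theta,\ 2\sqrt\gamma,\ \ell\gamma^{-4}(2/\theta)^{2\ell}\bigr)$-large.
\end{Lem}

\begin{proof}
Put $c=(7^{2d}b)^{1/4}$. Choose $\gamma_0$ so small that $\varepsilon=2c\gamma_0^{3/8}$ satisfies
$\varepsilon<1$ and $\varepsilon(1+b)/(1-\varepsilon)<\delta$.

Choose a kernel $F_x$ of $\cT^x$ that depends only on $\cT^x$. Let
\[
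 \eta=\gamma^4(\theta/2)^{2\ell}\qquad\text{and}\qquad
 F'=\{\sigma\in\Sigma:\ \mu\{x:\sigma\in F_x\}\ge\eta\}.
\]
Since $\sum_\sigma\mu\{x:\sigma\in F_x\}\le\ell$, we get $|F'|\le\ell/\eta$, which is the required
bound. Clearly $\cT'$ is closed under supersets. The union of two independent $\theta$-random sets
$R,R'$ is $(2\theta-\theta^2)$-random. So it suffices to prove that $F'\cup R\cup R'\in\cT'$ with
probability at least $1-2\sqrt\gamma$.

\smallskip\noindent\emph{The first random set.}
Let $A=\{x:F_x\cup R\in\cT^x\}$. The expected value of $1-\mu(A)$ is at most $\gamma$. So with
probability at least $1-\sqrt\gamma$ we have $1-\mu(A)\le\sqrt\gamma$. Fix such an $R$. By
Lemma~\ref{lem:small}(2),
\begin{equation}\label{eq:first}
 \|\mu-\mu\on A\|_d\le c\gamma^{3/8}.
\end{equation}

\smallskip\noindent\emph{The second random set.}
For $\sigma\in\Sigma$ let $\xi_\sigma=\theta^{-1}-1$ if $\sigma\in R'$, and $\xi_\sigma=-1$
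otherwise. These variables are independent, with mean $0$ and variance at most $\theta^{-1}$. So
the products $\xi_E=\prod_{\sigma\in E}\xi_\sigma$, for $E\subseteq\Sigma$, are pairwise
orthogonal, and $\Ex\,\xi_E^2\le\theta^{-|E|}$. Define
\[
 w(x)=\prod_{\sigma\in F_x\setminus F'}(1+\xi_\sigma)=\sum_{E\subseteq F_x\setminus F'}\xi_E .
\]
Then $w$ is bounded and nonnegative, and $w(x)>0$ iff $F_x\subseteq F'\cup R'$. Let $\nu_0$ be the
measure with density $w$ with respect to $\mu\on A$. With
$A_E=\{x\in A:E\subseteq F_x\setminus F'\}$ we have
\[
 \nu_0-\mu\on A=\sum_{E\ne\emptyset}\xi_E\cdot\mu\on A_E .
\]
The set $A_E$ is empty unless $|E|\le\ell$. For $E\neq\emptyset$ we have $\mu(A_E)\le\eta$, by the
definition of $F'$. Also $\sum_E\mu(A_E)\le2^\ell$. Orthogonality and Lemma~\ref{lem:small}(2)
therefore give
\begin{align*}
 \Ex\,\|\nu_0-\mu\on A\|_d^2
 &=\sum_{E\ne\emptyset}\Ex\,\xi_E^2\cdot\|\mu\on A_E\|_d^2\\
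 &\le\theta^{-\ell}c^2\sum_{E\ne\emptyset}\mu(A_E)^{3/2}
 \le\theta^{-\ell}c^2\,\eta^{1/2}\,2^\ell=c^2\gamma^2 .
\end{align*}
So with probability at least $1-\gamma$ we have $\|\nu_0-\mu\on A\|_d\le c\sqrt\gamma$. Together
with~\eqref{eq:first} this yields $\|\nu_0-\mu\|_d\le\varepsilon$.

\smallskip\noindent\emph{Conclusion.}
The pairs $(R,R')$ just described have probability at least
$1-\sqrt\gamma-\gamma\ge1-2\sqrt\gamma$. Fix one. The total mass $t=\hat\nu_0(\emptyset)$ of
$\nu_0$ satisfies $|t-1|\le\varepsilon$. Hence $\nu=\nu_0/t$ is a probability measure, and
\[
 \|\nu-\mu\|_d\le\frac{\|\nu_0-\mu\|_d+|1-t|\cdot\|\mu\|_d}{t}
 \le\frac{\varepsilon(1+b)}{1-\varepsilon}<\delta .
\]
For $\nu$-almost every $x$ we have $x\in A$ and $w(x)>0$. For such $x$ the set $F'\cup R\cup R'$
contains $F_x\cup R$, and so it belongs to $\cT^x$.
\end{proof}

\subsection{Tests and codes}

For $k\le n$ we define parameters by iterating the operation of Lemma~\ref{lem:catch}. Start with
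$(\theta_{0,n},\gamma_{0,n},\ell_{0,n})=(4^{-n},2^{-n},1)$, and let
\[
 \theta_{k+1,n}=2\theta_{k,n},\qquad
 \gamma_{k+1,n}=2\sqrt{\gamma_{k,n}},\qquad
 \ell_{k+1,n}=\ell_{k,n}\,\gamma_{k,n}^{-4}\,(2/\theta_{k,n})^{2\ell_{k,n}} .
\]
Note that $\theta_{k,n}=2^k4^{-n}\le\frac14$ for $k<n$, and that $\lim_n\gamma_{k,n}=0$ for each
$k$. Fix consecutive nonempty intervals $I_n$ such that $\Sigma_n=\{-1,1\}^{I_n}$ has at least
$4^n\ell_{k,n}$ elements for all $k<n$.

\begin{Def}
\begin{enumerate}
\item Let $k<m$. A \emph{$(k,m)$-test} is a sequence $\tau=(\tau(n))_{n\in\omega}$, where $\tau(n)$
is a family of subsets of $\Sigma_n$ closed under supersets, and $\tau(n)$ is
$(\theta_{k,n},\gamma_{k,n},\ell_{k,n})$-large for all $n\ge m$. A \emph{test} is a $(k,m)$-test
for some $k<m$.
\item A \emph{code} is a sequence $g$ with $g(n)\subseteq\Sigma_n$ and
$|g(n)|\le2^{-n}|\Sigma_n|$. It codes the null set
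\[
 Z_g=\{x\in\Omega:\ x\on I_n\in g(n)\text{ for infinitely many }n\}.
\]
\item The code $g$ \emph{passes} the test $\tau$ if $g(n)\in\tau(n)$ for infinitely many $n$.
\end{enumerate}
\end{Def}

The codes form a product of finite sets, and so do the $(k,m)$-tests for fixed $k,m$. If
$\gamma_{k,n}\le1$, then all three parameters increase from $k$ to $k+1$. Therefore:
\begin{equation}\label{eq:mono}
 \parbox{0.85\textwidth}{Given finitely many pairs $(k_i,m_i)$, there is a pair $(k,m)$ such that
 every $(k_i,m_i)$-test is a $(k,m)$-test.}
\end{equation}

\begin{Lem}\label{lem:codes}
\begin{enumerate}
\item The codes that pass a given test form a dense $G_\delta$ set.
\item For each $x\in\Omega$ there is a test $\tau^x$ such that a code $g$ passes $\tau^x$ iff
$x\in Z_g$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\tau$ be a $(k,m)$-test. A $\theta$-random subset of $\Sigma_n$ has size at most
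$2\theta|\Sigma_n|$ with probability at least $\frac12$. For large $n$ we have
$\gamma_{k,n}<\frac12$, so $\tau(n)$ has a member of size at most
\[
 \ell_{k,n}+2\theta_{k,n}|\Sigma_n|\le(1+2^{k+1})\,4^{-n}|\Sigma_n|\le2^{-n}|\Sigma_n| .
\]
Hence for each $l$ the open set $\{g:(\exists n\ge l)\ g(n)\in\tau(n)\}$ is dense.

(2) Let $\tau^x(n)=\{J\subseteq\Sigma_n:x\on I_n\in J\}$. This is a $(0,1)$-test.
\end{proof}

\section{A Janus forcing of fat measures}\label{sec:janus}

We now define a forcing $\bJ$. The proof of Theorem~A needs exactly these properties:
\begin{enumerate}
\item $\bJ$ adds a real that bisects every infinite set of the ground model.
(Lemma~\ref{lem:bisect}.)
\item $\bJ$ is proper and $\omega^\omega$-bounding. (Corollary~\ref{cor:proper}.)
\item If a code passes all tests in $N$, then it can be forced to pass all tests in $N[G]$.
(Lemma~\ref{lem:fusion}.)
\item $\bJ$ strongly preserves randoms. (Lemma~\ref{lem:randoms}.)
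\end{enumerate}
Random forcing has properties (1), (2) and (4), while Cohen forcing has property (3).

\subsection{Definition of the forcing}

\begin{Def}
$\bJ$ is the set of all compact $K\subseteq\Omega$ that carry a fat measure, ordered by inclusion.
\end{Def}

We identify compact sets and measures with the reals that code them.

\begin{Fact}\label{fact:basic}
\begin{enumerate}
\item If $\mu$ is fat, then every compact set of positive $\mu$-measure is a condition. So every
Borel set of positive $\mu$-measure contains a condition.
\item If $K,L_1,\dots,L_j$ are conditions and $K\subseteq L_1\cup\dots\cup L_j$, then
$\{L_1,\dots,L_j\}$ is predense below $K$. In particular, $K$ forces every statement that is
forced by all the $L_i$.
\item The sets $[s]$ in the generic filter determine a real $\dot x$, and every condition $K$
forces $\dot x\in K$.
\end{enumerate}
\end{Fact}

Indeed, (1) follows from Lemma~\ref{lem:small}(3). For (2), a fat measure on an extension of $K$
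gives positive measure to some $L_i$. And (3) follows by applying (2) to finite clopen covers.

\begin{Lem}\label{lem:bisect}
$\bJ$ forces that $\dot x$ bisects every infinite $X\subseteq\omega$ of the ground model.
\end{Lem}

\begin{proof}
Let $K$ carry the fat measure $\mu$. By~\eqref{eq:summable},
\[
 \sum_m\int a_{X,m}^4\,d\mu\le49\,\|\mu\|_4\sum_mm^{-2}<\infty .
\]
So for some $l$ the compact set $\{x\in K:\sum_ma_{X,m}(x)^4\le l\}$ has positive $\mu$-measure.
It is an extension of $K$, and by~\eqref{eq:bisect} it forces that $\dot x$ bisects $X$.
\end{proof}

\subsection{Changing the measure}

The members of a dense set may all be null for the measure we currently use. We can still put
weights on finitely many of them in a way that imitates this measure in low degrees.

\begin{Lem}\label{lem:approx}
Let $K$ be a condition carrying the fat measure $\mu$, let $D\subseteq\bJ$ be open dense, and let
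$d\in\omega$, $\delta>0$. Then there are $L_1,\dots,L_j\in D$ below $K$ and a fat measure $\nu$
carried by $L_1\cup\dots\cup L_j$ such that $\|\nu-\mu\|_d<\delta$.
\end{Lem}

\begin{proof}
Each fat measure $\nu$ determines a vector $\hat\nu$ in the Hilbert space
$H=\ell^2([\omega]^{\le d})$. Let $W$ be the set of all $\hat\nu$ such that $\nu$ is fat and is
carried by a member of $D$ below $K$. We have to show that $\hat\mu$ lies in the closed convex
hull of $W$. If not, then there are $a\in H$ and a real number $t$ such that
\begin{equation}\label{eq:separate}
 \langle a,v\rangle\le t<\langle a,\hat\mu\rangle\qquad\text{for all }v\in W .
\end{equation}
Choose polynomials $p_i$ of degree $\le d$ whose coefficient vectors are within $2^{-i}$ of $a$,
and let $f=\limsup_ip_i$. For every fat $\nu$, Lemma~\ref{lem:small}(1) shows that
$\sum_i\int|p_{i+1}-p_i|\,d\nu<\infty$. So $p_i\to f$ both $\nu$-almost everywhere and in
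$L^1(\nu)$. Consequently
\[
 \int f\,d\nu=\langle a,\hat\nu\rangle\qquad\text{for every fat }\nu .
\]
In particular $\int f\,d\mu>t$, so the Borel set $\{x\in K:f(x)>t\}$ has positive $\mu$-measure.
It contains a condition, and hence some $L\in D$. Any fat measure $\nu$ carried by $L$ satisfies
$\hat\nu\in W$ and $\int f\,d\nu>t$. This contradicts~\eqref{eq:separate}.
\end{proof}

\begin{Lem}\label{lem:step}
Let $K$ be a condition carrying the fat measure $\mu$, let $\dot\tau$ be a name for a test, and let
$d\in\omega$, $\delta>0$. Let $\tau'(n)$ consist of those $J\subseteq\Sigma_n$ for which some
$K'\le K$ forces $J\in\dot\tau(n)$ and carries a fat measure $\nu$ with $\|\nu-\mu\|_d<\delta$.
Then $\tau'$ is a test.
\end{Lem}

\begin{proof}
Each $\tau'(n)$ is closed under supersets. The conditions that force, for some fixed pair
$(k,m)$, that $\dot\tau$ is a $(k,m)$-test form an open dense set. So by Lemma~\ref{lem:approx},
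\eqref{eq:mono} and Fact~\ref{fact:basic}(2), there are a pair $(k,m)$ and a condition $K_1\le K$
such that
\begin{itemize}
\item $K_1$ forces that $\dot\tau$ is a $(k,m)$-test,
\item $K_1$ carries a fat measure $\mu_1$ with $\|\mu_1-\mu\|_d<\delta/3$.
\end{itemize}
Let $\gamma_0$ be given by Lemma~\ref{lem:catch} for $d$, $b=\|\mu_1\|_{4d}+\delta$ and $\delta/3$.
Consider any $n\ge m$ with $n>k+1$ and $\gamma_{k,n}<\gamma_0$; almost all $n$ qualify.

Apply Lemma~\ref{lem:approx} once more, this time in degree $4d$. We get conditions
$L_1,\dots,L_j\le K_1$, where $L_i$ forces $\dot\tau(n)=\cT_i$, and a fat measure $\mu_2$ carried
by their union, with $\|\mu_2-\mu_1\|_{4d}<\delta/3$. So $\|\mu_2\|_{4d}\le b$, and each $\cT_i$ is
$(\theta_{k,n},\gamma_{k,n},\ell_{k,n})$-large. Put $\cT^x=\cT_i$ for the least $i$ with
$x\in L_i$. Lemma~\ref{lem:catch}, applied to $\mu_2$, yields a
$(\theta_{k+1,n},\gamma_{k+1,n},\ell_{k+1,n})$-large family $\cT'$.

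It remains to see that $\cT'\subseteq\tau'(n)$. Let $J\in\cT'$ be witnessed by $\nu$. Then $\nu$ is
fat, $\|\nu-\mu\|_d<\delta$, and $\nu$ is carried by $K'=\bigcup\{L_i:J\in\cT_i\}$. By
Fact~\ref{fact:basic}(2), $K'$ forces $J\in\dot\tau(n)$.
\end{proof}

\subsection{Generic conditions and tests}

The following fusion corresponds to the construction in \cite[Section 2.C]{GKSW} that embeds a
countable Janus forcing into random forcing.

\begin{Lem}\label{lem:fusion}
Let $K\in\bJ\cap N$, and let $g$ be a code that passes all tests in $N$. Then there is $K^*\le K$
such that:
\begin{enumerate}
\item For every open dense $D\in N$, finitely many members of $D\cap N$ cover $K^*$. In
particular, $K^*$ is $N$-generic.
\item $K^*$ forces that $g$ passes all tests in $N[G]$.
\end{enumerate}
\end{Lem}

\begin{proof}
List the open dense sets of $N$ as $(D_i)_{i\in\omega}$. List the names for tests in $N$ as
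$(\dot\tau_i)_{i\in\omega}$, each infinitely often. We choose a decreasing sequence of conditions
$K_n\in N$, starting with $K_0=K$, and fat measures $\mu_n\in N$ carried by $K_n$, such that
$\|\mu_{n+1}-\mu_n\|_n<2^{-n}$.

If $n=2i$, we use Lemma~\ref{lem:approx} in $N$ to make $K_{n+1}$ a finite union of members of
$D_i\cap N$.

If $n=2i+1$, let $\tau'\in N$ be the test that Lemma~\ref{lem:step} associates with $K_n$, $\mu_n$,
$\dot\tau_i$, $d=n$ and $\delta=2^{-n}$. Since $g$ passes $\tau'$, there is $l\ge i$ with
$g(l)\in\tau'(l)$. The finite set $g(l)$ belongs to $N$. So we can choose $K_{n+1}$ and $\mu_{n+1}$
in $N$ such that $K_{n+1}$ forces $g(l)\in\dot\tau_i(l)$.

By Lemma~\ref{lem:limit}, $K^*=\bigcap_nK_n$ is a condition. The even steps ensure (1). Every test
in $N[G]$ is the value of some $\dot\tau_i$, so the odd steps ensure (2).
\end{proof}

By Lemma~\ref{lem:codes}(1), a code $g$ as above exists for every $N$. Item (1) leaves only
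finitely many possible values for each name in $N$ for an integer. Hence:

\begin{Cor}\label{cor:proper}
$\bJ$ is proper and $\omega^\omega$-bounding.
\end{Cor}

\subsection{Preservation of Lebesgue positivity}

A \emph{cover} is a sequence $Z$ of clopen sets with $\Leb(Z(n))\le2^{-n}$. Every null set is
contained in $\bigcap_m\bigcup_{n\ge m}Z(n)$ for some cover $Z$.

\begin{Def}\label{def:randoms}
A forcing $P$ \emph{strongly preserves randoms} if the following holds. Assume that
\begin{itemize}
\item $r$ is random over $N$,
\item $N$ contains names $\dot Z_1,\dots,\dot Z_j$ for covers, covers $Z_1^*,\dots,Z_j^*$, and a
sequence $p_0\ge p_1\ge\cdots$ such that $p_m$ forces $\dot Z_i\on m=Z_i^*\on m$ for all $i$,
\item $r\notin Z_i^*(n)$ for all $i$ and all $n\ge k_i$.
\end{itemize}
Then some $N$-generic $q\le p_0$ forces that $r$ is random over $N[G]$ and that
$r\notin\dot Z_i(n)$ for all $i$ and all $n\ge k_i$.
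\end{Def}

The next fact is proved in \cite[Section 1.E]{GKSW}.

\begin{Fact}\label{fact:model}
Let $r$ be random over a countable transitive model $M$ of a large enough fragment of ZFC, and
let $A\in M$. Then $M$ has a generic extension $M'$ such that $A$ is countable in $M'$ and $r$ is
random over $M'$.
\end{Fact}

\begin{Lem}\label{lem:randoms}
$\bJ$ strongly preserves randoms.
\end{Lem}

\begin{proof}
We use the notation of Definition~\ref{def:randoms}. Let $M$ be the transitive collapse of $N$.
The collapse fixes conditions and measures, and it maps a dense set $D$ to $D\cap N$. Choose $M'$
as in Fact~\ref{fact:model} such that the reals of $M$ and the dense subsets of $\bJ$ in $M$ become
countable.

For each $m$, we can carry out the even steps of the proof of Lemma~\ref{lem:fusion} inside $M'$,
starting from $p_m$. This only involves choosing witnesses for Lemma~\ref{lem:approx} from $M$. By
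Lemma~\ref{lem:limit} we obtain a sequence $(K^m,\mu^m)_{m\in\omega}$ in $M'$ such that, in $V$,
the condition $K^m\le p_m$ carries the fat measure $\mu^m$ and satisfies
Lemma~\ref{lem:fusion}(1).

Let $\dot Z\in N$ be a name for a cover. In $M'$, choose for all $m,n$ a finite list of conditions
from $N$ that cover $K^m$ and decide $\dot Z(n)$. For $x\in K^m$ let $Z^{m,x}(n)$ be the value
decided by the first listed condition that contains $x$. Then
\[
 (\mu^m\times\Leb)\{(x,y):y\in Z^{m,x}(n)\}\le2^{-n}.
\]
We draw two conclusions, using Fubini's theorem and the Borel--Cantelli lemma in $M'$.

First, for almost every $y$ it is true for $\mu^m$-almost every $x$ that $y\in Z^{m,x}(n)$ for
only finitely many $n$. The exceptional null set is coded in $M'$, so this holds for $y=r$.

Second, the set
\[
 Y_m=\Bigl\{y:\ \mu^m\{x:(\exists i\le j)(\exists n\ge m)\ y\in Z_i^{m,x}(n)\}\ge\tfrac12\Bigr\}
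\]
has measure at most $j\,2^{2-m}$, and the sequence $(Y_m)_{m\in\omega}$ is coded in $M'$. So we can
fix $m$ with $r\notin Y_m$.

There are only countably many names $\dot Z$ in $N$. So in $V$ we can choose integers $n(\dot Z)$,
with $n(\dot Z_i)=m$ for the given names, such that
\[
 \{x\in K^m:\ r\notin Z^{m,x}(n)\text{ for all }\dot Z\text{ and all }n\ge n(\dot Z)\}
\]
has positive $\mu^m$-measure. Let $q$ be a condition contained in this set. It is $N$-generic. For
$n\ge n(\dot Z)$, it is covered by finitely many conditions that force $r\notin\dot Z(n)$, so $q$
forces this as well. Hence $q$ forces that $r$ is random over $N[G]$ and that $r\notin\dot Z_i(n)$
for $n\ge m$. For $k_i\le n<m$, already $p_m$ forces $r\notin Z_i^*(n)=\dot Z_i(n)$.
\end{proof}

\section{The proof of Theorem A}\label{sec:proof}

Assume CH, and let $(P_\alpha)_{\alpha\le\omega_2}$ be the countable support iteration of $\bJ$.
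The generic filter on $P_\alpha$ is called $G_\alpha$.

\subsection{Preservation in the iteration}

We quote the following from \cite[Chapters VI and XVIII]{Sh}; see also \cite{Tools} and
\cite[Chapter 6]{BJ}.

\begin{Fact}\label{fact:iter}
A countable support iteration of proper $\omega^\omega$-bounding forcings is proper and
$\omega^\omega$-bounding. If all iterands strongly preserve randoms, then so does the iteration,
and the set of ground model reals is not null in the extension.
\end{Fact}

For tests, we add one step to the usual proof that properness is preserved.

\begin{Lem}\label{lem:iterate}
Let $g$ be a code that passes all tests in $N$. Then every $p\in P_{\omega_2}\cap N$ has an
$N$-generic extension forcing that $g$ passes all tests in $N[G_{\omega_2}]$.
\end{Lem}

\begin{proof}
For $\alpha\in N$, call $q\in P_\alpha$ \emph{suitable} if it is $N$-generic and forces that $g$
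passes all tests in $N[G_\alpha]$. The trivial condition of $P_0$ is suitable. So it is enough to
prove the following by induction on $\beta\in N$, $\beta\le\omega_2$:
\begin{quote}
Let $\alpha\in N\cap\beta$, let $q\in P_\alpha$ be suitable, and let $\dot p$ be a $P_\alpha$-name
such that $q$ forces $\dot p\in P_\beta\cap N$ and $\dot p\on\alpha\in G_\alpha$. Then there is a
suitable $q^+\in P_\beta$ with $q^+\on\alpha=q$ that forces $\dot p\in G_\beta$.
\end{quote}

If $\beta=\beta'+1$, we first extend $q$ to $P_{\beta'}$ by the induction hypothesis. Then we apply
Lemma~\ref{lem:fusion} in $V[G_{\beta'}]$ to the model $N[G_{\beta'}]$.

Let $\beta$ be a limit, and let $\alpha=\alpha_0<\alpha_1<\cdots$ be cofinal in $N\cap\beta$ and
consist of elements of $N$. List the open dense subsets of $P_\beta$ in $N$ as $(D_n)$, and the
$P_\beta$-names for tests in $N$ as $(\dot\tau_n)$, each infinitely often. Put $q_0=q$ and
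$\dot p_{-1}=\dot p$. We construct suitable $q_n\in P_{\alpha_n}$ with
$q_{n+1}\on\alpha_n=q_n$, and $P_{\alpha_n}$-names $\dot p_n$, such that $q_n$ forces:
\begin{itemize}
\item $\dot p_{n-1}\on\alpha_n\in G_{\alpha_n}$ and $\dot p_n\on\alpha_n\in G_{\alpha_n}$;
\item $\dot p_n\le\dot p_{n-1}$ and $\dot p_n\in D_n\cap N$;
\item for some $l\ge n$, the condition $\dot p_n$ forces $g(l)\in\dot\tau_n(l)$.
\end{itemize}
Given $q_n$, work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$. In $N[G_{\alpha_n}]$ choose a
decreasing sequence $(p^l)_{l\in\omega}$ in $P_\beta/G_{\alpha_n}$ below $p_{n-1}$ as follows. The
condition $p^0$ is in $D_n$ and forces that $\dot\tau_n$ is a $(k,m)$-test, for some fixed $(k,m)$.
Each $p^l$ decides $\dot\tau_n(l)$ to be some $\tau^*(l)$. Then $\tau^*$ is a $(k,m)$-test in
$N[G_{\alpha_n}]$. As $q_n$ is suitable, $g(l)\in\tau^*(l)$ for some $l\ge n$. Let $p_n=p^l$; it
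belongs to $N$ because $q_n$ is $N$-generic. The induction hypothesis now provides a suitable
$q_{n+1}$ that forces $\dot p_n\on\alpha_{n+1}\in G_{\alpha_{n+1}}$.

As in the proof for properness, $q^+=\bigcup_nq_n$ forces $\dot p_n\in G_\beta$ for all $n$. So
$q^+$ is suitable and forces $\dot p\in G_\beta$.
\end{proof}

\subsection{The values of the cardinals}

\begin{proof}[Proof of Theorem A]
Each iterand is proper and has the size of the continuum. So $P_{\omega_2}$ preserves cardinals and
forces $\mathfrak c\le\aleph_2$, and every set of $\aleph_1$ reals of the extension lies in some
$V[G_\alpha]$ with $\alpha<\omega_2$.
\begin{enumerate}
\item By Lemma~\ref{lem:bisect}, the real added at stage $\alpha$ bisects all infinite sets in
$V[G_\alpha]$. Hence $\rh=\mathfrak c=\aleph_2$.
\item By Corollary~\ref{cor:proper}, Lemma~\ref{lem:randoms} and Fact~\ref{fact:iter}, we have
$\mathfrak d=\non(\Null)=\aleph_1$.
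\item Let $\dot y$ be a name for a real and $p$ a condition. Choose $N$ containing both, and a code
$g\in V$ that passes all tests in $N$. By Lemma~\ref{lem:iterate}, some extension of $p$ forces
that $g$ passes $\tau^{\dot y}$, that is, $\dot y\in Z_g$. So the $\aleph_1$ null sets $Z_g$ with
$g\in V$ cover the reals of the extension, and $\cov(\Null)=\aleph_1$.\qedhere
\end{enumerate}
\end{proof}

\section{A ccc version, and the proof of Theorem B}\label{sec:ccc}

We define a subforcing $\bQ$ of the measure algebra (not a complete subforcing) such that:
\begin{enumerate}
\item $\bQ$ is ccc and bisects all old infinite sets. (Lemma~\ref{lem:Qbisect}.)
\item Every $\bQ$-name for a test can be replaced by countably many tests of the ground model.
(Lemma~\ref{lem:Qgood}.)
\end{enumerate}

\subsection{Definition of the forcing}

\begin{Def}
A \emph{series} is a function $f=\sum_{h\in\omega}p_h:\Omega\to[0,\infty]$, where the $p_h$ are
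nonnegative polynomials of degree $\le4$ and $\sum_h|p_h|_2<\infty$. The forcing $\bQ$ consists of
the nonzero elements of the measure algebra of $\Leb$ that have the form
\[
 [s]\cap\{f_1<1\}\cap\dots\cap\{f_j<1\}
\]
for some $j\ge0$ and series $f_1,\dots,f_j$. The order is that of the measure algebra.
\end{Def}

If finitely many conditions have an intersection of positive measure, then this intersection is a
condition. So $\bQ$ is ccc, and it has size at most $\mathfrak c$. The sets $[s]$ in the generic
filter determine a real $\dot x$.

\begin{Lem}\label{lem:Qbisect}
$\bQ$ forces that $\dot x$ bisects every infinite $X\subseteq\omega$ of the ground model.
\end{Lem}

\begin{proof}
By~\eqref{eq:summable}, $f_l=\sum_{m\ge l}a_{X,m}^4$ is a series, and $\int f_l\,d\Leb\to0$. So for
any condition $q$ and large $l$, the set $q\cap\{f_l<1\}$ is a condition. It is incompatible with
every $[s]$ on which some partial sum of $f_l$ is at least $1$. Hence it forces
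$f_l(\dot x)\le1$, and~\eqref{eq:bisect} applies.
\end{proof}

Call a condition $q$ \emph{$s$-simple} if $q\le[s]$ and $\nu(q)>0$ for every probability measure
$\nu$ that has bounded density with respect to $\Leb_s$ and satisfies $\|\nu-\Leb_s\|_4<1$.

\begin{Lem}\label{lem:simple}
Every condition has an extension that is $s$-simple for some $s$.
\end{Lem}

\begin{proof}
Let $q=[s_0]\cap\bigcap_{i\le j}\{f_i<1\}$ with $f_i=\sum_hp_{i,h}$. Choose $\varepsilon>0$ such
that $B=[s_0]\cap\bigcap_i\{f_i<1-\varepsilon\}$ has positive measure. Then choose $l$ such that
\[
 t=\sum_i\sum_{h\ge l}|p_{i,h}|_2<\tfrac{\varepsilon}{2}\Leb(B).
\]
Let $n$ be at least the length of $s_0$, and so large that the $p_{i,h}$ with $h<l$ depend only on
the first $n$ coordinates.

For $s$ of length $n$, let $p^s$ be the polynomial obtained from $p$ by substituting $s$ for the
first $n$ variables. The average of $|p^s|_2^2$ over all such $s$ is $|p|_2^2$. So the average of
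$t(s)=\sum_i\sum_{h\ge l}|p_{i,h}^s|_2$ is at most $t$. By Markov's inequality there is an $s$ with
$t(s)<\varepsilon/2$ and $[s]\cap B\ne\emptyset$. On $[s]$, the sum of the first $l$ terms of each
$f_i$ is a constant below $1-\varepsilon$. So, with $f=\sum_i\sum_{h\ge l}p_{i,h}$, we have
\[
 [s]\cap\{f<\varepsilon\}\subseteq q .
\]
Let $\nu$ be as in the definition of $s$-simple. For $p$ of degree $\le4$,
\[
 \int p\,d\nu=\int p^s\,d\nu\le\int p^s\,d\Leb_s+\|\nu-\Leb_s\|_4\,|p^s|_2\le2\,|p^s|_2 .
\]
Hence $\int f\,d\nu\le2t(s)<\varepsilon$, and so $\nu(q\cap[s])>0$. Taking $\nu=\Leb_s$ shows that
$q\cap[s]$ is a condition. It is $s$-simple.
\end{proof}

\subsection{Preservation of tests}

\begin{Def}
A ccc forcing $P$ is \emph{good} if for every name $\dot\tau$ for a test there is a countable set
$H$ of tests such that, for every code $g$ in the ground model that passes all members of $H$,
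it is forced that $g$ passes $\dot\tau$.
\end{Def}

When checking this, we may assume that $\dot\tau$ is forced to be a $(k,m)$-test for a fixed pair
$(k,m)$. For there is a countable maximal antichain deciding such a pair, and we can treat each of
its members separately, replacing $\dot\tau$ by a fixed $(k,m)$-test outside that member.

\begin{Lem}\label{lem:Qgood}
$\bQ$ is good.
\end{Lem}

\begin{proof}
Let $\dot\tau$ be a name for a $(k,m)$-test. For each $s$, let $\tau_s(n)$ consist of those
$J\subseteq\Sigma_n$ such that every $s$-simple condition has an extension forcing
$J\in\dot\tau(n)$. By Lemma~\ref{lem:simple}, a code that passes all the $\tau_s$ is forced to pass
$\dot\tau$. So we only have to show that each $\tau_s$ is a test. Its terms are closed under
supersets.

Fix $n\ge m$, and let $\cT_1,\dots,\cT_j$ be the possible values of $\dot\tau(n)$. In the measure
algebra, let $U_i$ be the join of all conditions that force $\dot\tau(n)\ne\cT_i$. The meet of the
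$U_i$ is zero. Otherwise there would be conditions $q_i$ forcing $\dot\tau(n)\ne\cT_i$ whose
intersection has positive measure, and this intersection would be a condition excluding all
possible values. So there is a Borel partition $\Omega=B_1\cup\dots\cup B_j$ with $B_i\cap U_i$
null for all $i$. Put $\cT^x=\cT_i$ for $x\in B_i$.

The measure $\Leb_s$ is fat. If $n$ is large enough, Lemma~\ref{lem:catch} applies with
$\mu=\Leb_s$, $d=4$ and $\delta=1$, and gives a
$(\theta_{k+1,n},\gamma_{k+1,n},\ell_{k+1,n})$-large family $\cT'$. Let $J\in\cT'$ be witnessed by
$\nu$, and let $q$ be $s$-simple. Then $\nu(q)>0$, so $\Leb(q\cap B_i)>0$ for some $i$ with
$J\in\cT_i$. Thus $q\not\le U_i$, and some extension of $q$ forces $\dot\tau(n)=\cT_i$. This shows
$\cT'\subseteq\tau_s(n)$.
\end{proof}

The next lemma is an instance of the preservation theorem of \cite{JS,Br}. We include the short
argument.

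\begin{Lem}\label{lem:fs}
A finite support iteration $(P_\alpha)_{\alpha\le\beta}$ of good forcings is good.
\end{Lem}

\begin{proof}
We use induction on $\beta$. Let $\dot\tau$ be a name for a $(k,m)$-test. If $\beta=\alpha+1$, the
last iterand replaces $\dot\tau$ by countably many $P_\alpha$-names for tests, and the induction
hypothesis applies to each of them. If $\beta$ has uncountable cofinality, then $\dot\tau$ is a
$P_\alpha$-name for some $\alpha<\beta$.

Now let $\beta=\sup_n\alpha_n$. In the $P_{\alpha_n}$-extension, choose a decreasing sequence in
the quotient that decides all terms of $\dot\tau$. The decided values form a $(k,m)$-test; call
its name $\dot\tau_n$. Let $H$ be the union of the countable sets that the induction hypothesis
gives for the $\dot\tau_n$, and let $g$ pass all members of $H$. If some $p$ forces
$g(l)\notin\dot\tau(l)$ for all $l\ge l_0$, choose $n$ with $p\in P_{\alpha_n}$. Then $p$ forces
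$g(l)\notin\dot\tau_n(l)$ for all $l\ge l_0$, a contradiction.
\end{proof}

\subsection{The values of the cardinals}

\begin{proof}[Proof of Theorem B]
First add $\lambda$ Cohen generic codes $(g_\xi)_{\xi<\lambda}$, and call the resulting model
$V_1$. Then force with the finite support iteration of $\bQ$ of length $\kappa$. The result is a
ccc extension in which $\mathfrak c=\lambda$.
\begin{enumerate}
\item By Lemma~\ref{lem:codes}(1), every test in $V_1$ is passed by all but countably many $g_\xi$.
By Lemmas~\ref{lem:Qgood} and~\ref{lem:fs}, the same is true for every test in the final model. In
particular, every real belongs to all but countably many of the null sets $Z_{g_\xi}$. So any
$\aleph_1$ of these sets cover the reals, and every set of fewer than $\lambda$ reals is contained
in one of them. Thus $\cov(\Null)=\aleph_1$ and $\non(\Null)=\lambda$.
\item Every family of fewer than $\kappa$ infinite sets appears at an intermediate stage, and is
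then bisected by the next generic real. Thus $\rh\ge\kappa$, and the $\kappa$ generic reals
witness $\sh\le\kappa$.
\item The Cohen reals added at limit stages give $\non(\Mgr)\le\kappa\le\cov(\Mgr)$. So
$\rh=\sh=\kappa$ by~\eqref{eq:bounds}.\qedhere
\end{enumerate}
\end{proof}

\section{Remarks on variants}\label{sec:variants}

Nothing in this section is used above.

\subsection{Other limit laws}

Let $(T_j)_{j\in\omega}$ be a ground model sequence of distinct sets of size at most $d$. The
polynomial $\frac1m\sum_{j<m}\chi_{T_j}$ has norm $m^{-1/2}$. So the proof of
Lemma~\ref{lem:bisect}, with $\|\mu\|_{4d}$ in place of $\|\mu\|_4$, shows that these averages tend
to $0$ at the $\bJ$-generic real. Expanding the indicator function of a finite pattern into
characters, we see that the restriction of this real to any infinite ground model set is a normal
sequence. Hence, in the model of Theorem~A, for any $\aleph_1$ infinite sets there is one real
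that is normal along all of them, although $\cov(\Null)=\aleph_1$.

\subsection{The degrees in the definition of fatness}

The proof of Lemma~\ref{lem:bisect} looks only at degree $4$. However, Lemmas~\ref{lem:small}
and~\ref{lem:catch} use a bound in degree $4d$ to control degree $d$, and the fusion applies them
infinitely often. This is why we ask for finite norms in all degrees. For $\bQ$ no fusion is
needed, as we always return to one of the measures $\Leb_s$.

\subsection{Larger continuum}

The model of Theorem~B has $\mathfrak d\ge\kappa$. We do not know whether $\rh>\aleph_2$ is
consistent with $\cov(\Null)=\mathfrak d=\aleph_1$.

\end{document}
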